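\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bOmega}{\mathbf{\Omega}}
\newcommand{\CLatw}{\mathbf{CLat}_{\sqcap}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\ind}[1]{\langle #1\rangle}

\begin{document}

\title{Codensity Games via Unplayed Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
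\maketitle

\begin{abstract}
Codensity games, due to Komorida, Katsumata, Hu, Klin and Hasuo,
characterize bisimilarity, behavioral metrics and related notions by one
game, in which Spoiler plays observations and Duplicator plays
predicates. The original correctness proof matches invariants of the game
with families of predicates whose join is a bisimulation.

We prove the same theorem from the definitions in two short paragraphs.
Given a winning strategy for Duplicator, we collect the observations that
can never be played against it. The formula that defines the codensity
lifting turns them into a bisimulation, and checking this takes one
inclusion between index classes. The proof needs no invariants, joint
bisimulations or facts about winning regions. It covers the untrimmed,
trimmed and multiple-observation games at once.
\end{abstract}

\section{Introduction}

\subsection{Bisimilarity Games and Observations}

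Bisimilarity~\cite{Park,Milner} has two standard descriptions. It is the
largest relation with a certain transfer property, and it consists of the
pairs of states from which Duplicator (D) can hold out against Spoiler (S)
in a game~\cite{Stirling}. Each variant of bisimilarity calls for its own
game, and for a proof that the two descriptions agree.

Consider a countable Markov chain in which a state $x$ moves into a set
$Z$ with probability $c(x)(Z)$. An equivalence relation $R$ is a
\emph{probabilistic bisimulation}~\cite{LS} if $c(x)(Z)=c(y)(Z)$ whenever
$x\mathrel{R}y$ and $Z$ is a union of $R$-classes. Fijalkow, Klin and
Panangaden~\cite{FKP} characterized the largest such relation by the game
in Table~\ref{tab:fkp}. A player who cannot move loses, and Duplicator
wins if the play never ends.

\begin{table}[htbp]
\caption{The Game of~\cite{FKP} on a Markov Chain}
\label{tab:fkp}
\centering
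\begin{tabular}{l|l|l}
position & player & possible moves\\\hline\hline
a pair $(x,y)$ & S & a set $Z$ with $c(x)(Z)\neq c(y)(Z)$\\\hline
a set $Z$ & D & a pair $(x',y')$ with $x'\in Z$, $y'\notin Z$
\end{tabular}
\end{table}

Komorida et al.~\cite{KKHKH} generalized this game to coalgebras and
fibrations. Sets $Z$ become \emph{observations}, and pairs become
\emph{predicates}, which can be relations, pseudometrics or topologies.
Their main theorem says that Duplicator wins the resulting \emph{codensity
game} from exactly those predicates that lie below \emph{codensity
bisimilarity}.

\subsection{A Proof via Unplayed Observations}

The more substantial half of the theorem extracts a bisimulation from a
win for Duplicator. In~\cite{KKHKH} the bisimulation is assembled from the
predicates at which she wins. We assemble it from the observations that
Spoiler never gets to use.

Here is the argument for Table~\ref{tab:fkp}. Fix a starting pair and a
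strategy that wins from it. Let $U$ consist of the sets that occur in no
play following the strategy, and put
\[
  x\mathrel{R}y \iff c(x)(Z)=c(y)(Z)\ \text{ for all } Z\in U .
\]
This is an equivalence relation by its form. It contains every pair that
occurs in a play, since otherwise Spoiler could play a member of $U$
there. A set outside $U$ gets answered, so it separates such a pair and is
not a union of $R$-classes. Thus every union of $R$-classes lies in $U$,
and $R$ is a bisimulation. The general proof is no longer than this one.

\subsection{Contributions}

The theorem belongs to~\cite{KKHKH}; our contribution is its proof
(Theorem~\ref{thm:main}). The original proof has four ingredients, which
we cite by their numbers in the arXiv version.
\begin{enumerate}
\item The winning positions of a safety game form its largest
  \emph{invariant} (Prop.~II.4, quoted there as well known).
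\item Bisimulations are characterized by a closure property of their
  observations (Thm.~III.7).
\item Invariants coincide with \emph{joint} bisimulations, that is, sets
  of predicates whose join is a bisimulation (Lem.~IV.2 and V.10).
\item The largest joint bisimulation is a downset, or its intersection
  with a generating set (Lem.~III.11 and V.8).
\end{enumerate}
This development is given for the untrimmed game and again for the trimmed
game. For multiple observation domains it is left to the reader.

We treat the most general game directly, and use none of these four
results. From a strategy to a bisimulation, their place is taken by the
single inclusion $\Dec\ind{U}\subseteq U$. In the other direction we write
down the strategy that is implicit in~\cite{KKHKH}. As a by-product we
determine exactly how far Duplicator's moves can be trimmed
(Proposition~\ref{prop:trim}).

\subsection{Related Work}

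The closest work is~\cite{KKHKH}, of which~\cite{NGC} is an extended
version. It builds on codensity liftings of monads~\cite{KS} and of
functors~\cite{SKDH}. Kori et al.~\cite{KWRK} also treat codensity games
through invariants, which they go on to compose. Forster et
al.~\cite{FSWKN} prove a codensity-style game correct for the particular
case of threshold-based distances.

There are also games for fixed points of arbitrary monotone maps. Baldan,
K\"onig and Padoan~\cite{BKP} obtain one for any complete lattice with a
basis, by transferring the problem to a powerset along a Galois insertion.
K\"onig and Messing~\cite{KM} relate strategies in fixpoint games to
logical witnesses. Ding et al.~\cite{DMPTW} play an unfolding game on join
generators, and show that the join of the winning positions is a
post-fixed point. In these games a basis element is first justified by the
defending player, whereas in a codensity game it is first attacked by an
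observation. Applying them here would take a translation of strategies in
addition to their own correctness proofs. The modal evaluation game
of~\cite{DMPTW} does have moves shaped like those of Table~\ref{tab:game}.

Two ideas in our proof are borrowed. Reading a bisimulation off the plays
of a winning strategy is classical; see~\cite{Stirling}. Factoring the
predicate transformer through classes of observations, as
in~\eqref{eq:phi} below, is the Galois-connection viewpoint of Beohar et
al.~\cite{BGKM,BGKMFSW}. What we add is the choice of the class: the
observations left unplayed by one strategy. We do not know an earlier
proof of the theorem that proceeds in this way.

\subsection{Organization}

We fix terminology in~\S\ref{sec:prelim} and recall codensity bisimilarity
in~\S\ref{sec:bisim}. The theorem is proved in~\S\ref{sec:game}. Trimming
is discussed in~\S\ref{sec:trim}, and~\S\ref{sec:ex} gives examples.

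\section{Preliminaries}\label{sec:prelim}

\subsection{Safety Games}

A \emph{safety game} is given by positions, each owned by S or by D, and
by the \emph{possible moves} at each position. A move leads to a position
of the other player.

\begin{definition}[strategy, winning position]\label{def:win}
A \emph{strategy} $\sigma$ for D is a partial function that assigns, to a
finite history ending at a position of D, a possible move there. A
\emph{$\sigma$-play from $q$} is a finite sequence of possible moves
starting at $q$, in which D moves as $\sigma$ prescribes and S moves
freely. The strategy \emph{wins from $q$} if it is defined on every
$\sigma$-play from $q$ that ends at a position of D. The position $q$ is
\emph{winning} for D if some strategy wins from it.
\end{definition}

So D loses only by failing to answer. In~\cite{KKHKH} one quantifies over
Spoiler's strategies instead. This is the same condition, because the
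$\sigma$-plays are precisely the finite initial segments of the plays that
his strategies induce against $\sigma$.

\subsection{$\CLatw$-Fibrations}

\begin{definition}[$\CLatw$-fibration, decent map]
A \emph{$\CLatw$-fibration} is a fibration $p\colon\EE\to\CC$ whose fibers
$(\EE_X,\sqsubseteq)$ are complete lattices and whose pullback maps
$f^*\colon\EE_Y\to\EE_X$ preserve all meets. The elements of $\EE_X$ are
called \emph{predicates} over $X$. An arrow $f\colon X\to Y$ is
\emph{decent} from $P\in\EE_X$ to $Q\in\EE_Y$ if $P\sqsubseteq f^*Q$.
\end{definition}

By the universal property of pullback, the decent arrows are the images
under $p$ of the arrows $P\to Q$. Since the fibers are posets,
$(g\circ f)^*=f^*\circ g^*$.

\begin{definition}[generating set]
A subset $\GG\subseteq\EE_X$ is \emph{generating} if each predicate over
$X$ is a join of members of $\GG$.
\end{definition}

\section{Codensity Bisimilarity}\label{sec:bisim}

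For the rest of the paper, fix a $\CLatw$-fibration $p\colon\EE\to\CC$, a
functor $F\colon\CC\to\CC$ and a coalgebra $c\colon X\to FX$. Fix also a
class $\AAA$ and, for each $A\in\AAA$, an arrow
$\tau_A\colon F\Omega_A\to\Omega_A$ and a predicate $\bOmega_A$ over
$\Omega_A$.

\begin{definition}[codensity bisimulation~\cite{SKDH,KKHKH}]
The \emph{codensity lifting} of $F$ sends $P\in\EE_X$ to
\[
  F^{\bOmega,\tau}P=\bigsqcap_{A,\,k}\,(\tau_A\circ Fk)^*\bOmega_A ,
\]
where $A$ ranges over $\AAA$ and $k\colon X\to\Omega_A$ over the arrows
that are decent from $P$ to $\bOmega_A$. Put
$\Phi P=c^*(F^{\bOmega,\tau}P)$. A \emph{codensity bisimulation} is a
predicate $P$ with $P\sqsubseteq\Phi P$.
\end{definition}

We name the two halves of this formula: selecting the decent arrows, and
taking a meet over them.

\begin{notation}[observations]
An \emph{observation} is a pair $o=(A,k)$ with $A\in\AAA$ and
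$k\colon X\to\Omega_A$. It determines two predicates over $X$:
\[
  \now(o)=k^*\bOmega_A,\qquad
  \nxt(o)=(\tau_A\circ Fk\circ c)^*\bOmega_A .
\]
For a predicate $P$ and a class $U$ of observations, let
\[
  \Dec P=\{o\mid P\sqsubseteq\now(o)\},\qquad
  \ind{U}=\bigsqcap_{o\in U}\nxt(o).
\]
The meet exists even if $U$ is a proper class, because its terms lie in
the set $\EE_X$.
\end{notation}

As $c^*$ preserves meets, the definition of $\Phi$ now reads
\begin{equation}\label{eq:phi}
  \Phi P=\ind{\Dec P}.
\end{equation}
Both $\Dec$ and $\ind{-}$ reverse order, so $\Phi$ is monotone. The join
$N$ of all codensity bisimulations is therefore one itself: each
bisimulation $B$ satisfies $B\sqsubseteq\Phi B\sqsubseteq\Phi N$. This is
Tarski's argument~\cite{Tarski}.

\begin{definition}[codensity bisimilarity]
The greatest codensity bisimulation is called \emph{codensity
bisimilarity} and is written $\nu\Phi$.
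\end{definition}

\section{Soundness and Completeness of Codensity Games}\label{sec:game}

\begin{definition}[codensity game~\cite{KKHKH}]\label{def:game}
The \emph{codensity game} for a subset $\GG\subseteq\EE_X$ is the safety
game in Table~\ref{tab:game}.
\end{definition}

\begin{table}[htbp]
\caption{The Codensity Game for $\GG$}
\label{tab:game}
\centering
\begin{tabular}{l|l|l}
position & player & possible moves\\\hline\hline
$Q\in\EE_X$ & S & an observation $o$ with $Q\not\sqsubseteq\nxt(o)$\\\hline
an observation $o$ & D & $Q'\in\GG$ with $Q'\not\sqsubseteq\now(o)$
\end{tabular}
\end{table}

For $o=(A,k)$, the two conditions say that $\tau_A\circ Fk\circ c$ is not
decent from $Q$ to $\bOmega_A$, and that $k$ is not decent from $Q'$ to
$\bOmega_A$. These are the rules of~\cite{KKHKH}. We additionally allow a
play to start outside $\GG$.

With Spoiler's rule in this form, the defining property of a meet becomes
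a statement about the game:
\begin{equation}\label{eq:meet}
  Q\sqsubseteq\ind{U}
  \iff \text{S cannot move from $Q$ into $U$.}
\end{equation}

\begin{theorem}[soundness and completeness]\label{thm:main}
Let $\GG\subseteq\EE_X$ be generating. A predicate $P\in\EE_X$ is winning
for D in the codensity game for $\GG$ if and only if
$P\sqsubseteq\nu\Phi$.
\end{theorem}

\begin{proof}
\emph{Soundness.} Let $\sigma$ win from $P$, and let $U$ be the class of
observations that occur in no $\sigma$-play from $P$. By~\eqref{eq:meet},
every predicate in such a play lies below $\ind{U}$. Each $o\notin U$ is
answered in such a play by some $Q\not\sqsubseteq\now(o)$, and hence
$\ind{U}\not\sqsubseteq\now(o)$. In other words,
$\Dec\ind{U}\subseteq U$. Therefore
\[
  P\;\sqsubseteq\;\ind{U}\;\sqsubseteq\;\ind{\Dec\ind{U}}
  \;=\;\Phi\ind{U}.
\]
So $\ind{U}$ is a codensity bisimulation above $P$, and
$P\sqsubseteq\nu\Phi$.

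\emph{Completeness.} Let $P\sqsubseteq\nu\Phi$. Duplicator keeps the play
below $\nu\Phi$. Suppose S plays $o$ at $Q\sqsubseteq\nu\Phi$. Since
$\nu\Phi\sqsubseteq\ind{\Dec\nu\Phi}$, \eqref{eq:meet} gives
$o\notin\Dec\nu\Phi$, that is, $\nu\Phi\not\sqsubseteq\now(o)$. As
$\nu\Phi$ is a join of members of $\GG$, one of them satisfies
$Q'\not\sqsubseteq\now(o)$. She plays this $Q'\sqsubseteq\nu\Phi$, and so
is never stuck.
\end{proof}

Her choice of $Q'$ can be made to depend only on $\now(o)\in\EE_X$. The
strategy is then positional, and requires only a set-indexed choice.

\begin{corollary}[{\cite[Cor.~IV.4, V.12 and VI.4]{KKHKH}}]
In the untrimmed game, the trimmed game and the game with multiple
observation domains, a position $P$ of S is winning for D if and only if
$P\sqsubseteq\nu\Phi$.
\end{corollary}

\begin{proof}
The third game is that of Theorem~\ref{thm:main}. The second is the case
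in which $\AAA$ is a singleton, and the first is the case in which
moreover $\GG=\EE_X$.
\end{proof}

\begin{remark}[comparison with joins]
An observation $o$ lies in $U$ exactly when $\nxt(o)$ is above every
predicate visited by $\sigma$. Thus $\ind{U}$ is a closure of the join of
those predicates. The join is also a bisimulation, and taking joins is the
route of~\cite{KKHKH}. The advantage of $\ind{U}$ is that it is given by
the same formula as $\Phi\ind{U}$, so the two can be compared by their
index classes. It is also explicit in the examples. Meets of equivalence
relations and of pseudometrics are computed pointwise, whereas their joins
involve transitive closures and shortest paths.
\end{remark}

\section{Trimming without Generating Sets}\label{sec:trim}

The hypothesis on $\GG$ was used once, to supply an answer below
$\nu\Phi$. The existence of those answers is also necessary.

\begin{proposition}[exact trimming]\label{prop:trim}
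Consider the codensity game for an arbitrary subset $\GG\subseteq\EE_X$.
\begin{enumerate}
\item Every predicate that is winning for D lies below $\nu\Phi$.
\item Every predicate below $\nu\Phi$ is winning for D if and only if each
  possible move of S at $\nu\Phi$ has an answer $Q'\in\GG$ with
  $Q'\sqsubseteq\nu\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The soundness paragraph above assumes nothing about $\GG$, which gives 1).
For 2), a move that is possible at $Q\sqsubseteq\nu\Phi$ is possible at
$\nu\Phi$. If the stated answers exist, D can therefore keep the play
below $\nu\Phi$ as before. Conversely, let $\sigma$ win from $\nu\Phi$. It
answers each opening move by some $Q'\in\GG$, and the soundness paragraph
shows $Q'\sqsubseteq\ind{U}\sqsubseteq\nu\Phi$.
\end{proof}

\section{Examples}\label{sec:ex}

Both settings below are from~\cite{KKHKH}. We describe what the
bisimulation $\ind{U}$ is in each.

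\subsection{Markov Chains and Bisimulation Metric}

Let $c$ be a countable Markov chain on $X$. Predicates are pseudometrics
bounded by $1$, with $d\sqsubseteq d'$ if $d\ge d'$ pointwise.
Observations are functions $f\colon X\to[0,1]$, and
\begin{align*}
  \now(f)(x,y)&=|f(x)-f(y)|,\\
  \nxt(f)(x,y)&=\bigl|E_{c(x)}[f]-E_{c(y)}[f]\bigr|,
\end{align*}
where $E$ denotes expectation. Then $\nu\Phi$ is the bisimulation metric
of~\cite{DGJP}.

For $x\neq y$ and $\varepsilon\in[0,1]$, let $d_{x,y,\varepsilon}$ put $x$
and $y$ at distance $\varepsilon$, and all other pairs of distinct states
at distance $1$. We have $d_{x,y,\varepsilon}\sqsubseteq d$ exactly when
$d(x,y)\le\varepsilon$, so these pseudometrics are generating. By
Theorem~\ref{thm:main}, D wins from $d_{x,y,\varepsilon}$ exactly when the
bisimulation distance between $x$ and $y$ is at most $\varepsilon$. Her
strategy yields
\[
  \ind{U}(z,w)=\sup_{f\in U}\,\bigl|E_{c(z)}[f]-E_{c(w)}[f]\bigr| ,
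\]
with $\sup\emptyset=0$. This is the Kantorovich formula, taken over the
functions that Spoiler never gets to play. The inclusion
$\Dec\ind{U}\subseteq U$ says that these include every function that is
non-expansive for $\ind{U}$.

\subsection{Kripke Frames and Bisimilarity}

Let $c$ be a Kripke frame on $X$. Predicates are equivalence relations
ordered by inclusion, and observations are subsets $Z\subseteq X$. The
relation $\now(Z)$ identifies the states that agree on membership in $Z$.
The relation $\nxt(Z)$ identifies those that agree on having a successor
in $Z$. So $\ind{U}$ identifies the states that agree on $\Diamond Z$ for
every unplayed set $Z$.

This can differ from the join of the visited predicates. In a frame with
two states and no transitions, S has no move at the identity relation.
That relation is the only one visited, whereas $\ind{U}$ is the total
relation.

\section{Conclusions and Future Work}

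The meet that defines a codensity lifting also expresses that Spoiler is
barred from a class of observations. Both halves of the correctness
theorem follow from this reading. Completeness applies it to the
observations that are decent for bisimilarity, and soundness applies it to
those left unplayed by a winning strategy.

The argument relies on the fact that Duplicator can lose only by getting
stuck. We do not know whether it has an equally short analogue for games
with parity conditions.

\begin{thebibliography}{99}

\bibitem{Park}
D.~Park, ``Concurrency and automata on infinite sequences,'' in
\emph{Theoretical Computer Science}, LNCS 104, 1981.

\bibitem{Milner}
R.~Milner, \emph{Communication and Concurrency}. Prentice Hall, 1989.

\bibitem{Stirling}
C.~Stirling, ``Bisimulation, modal logic and model checking games,''
\emph{Logic Journal of the IGPL}, vol.~7, no.~1, 1999.

\bibitem{LS}
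K.~G. Larsen and A.~Skou, ``Bisimulation through probabilistic testing,''
\emph{Information and Computation}, vol.~94, no.~1, 1991.

\bibitem{FKP}
N.~Fijalkow, B.~Klin, and P.~Panangaden, ``Expressiveness of probabilistic
modal logics, revisited,'' in \emph{Proc.\ ICALP}, 2017.

\bibitem{KKHKH}
Y.~Komorida, S.~Katsumata, N.~Hu, B.~Klin, and I.~Hasuo, ``Codensity games
for bisimilarity,'' in \emph{Proc.\ LICS}, 2019. arXiv:1907.09634.

\bibitem{NGC}
Y.~Komorida, S.~Katsumata, N.~Hu, B.~Klin, S.~Humeau, C.~Eberhart, and
I.~Hasuo, ``Codensity games for bisimilarity,'' \emph{New Generation
Computing}, vol.~40, pp.~403--465, 2022.

\bibitem{KS}
S.~Katsumata and T.~Sato, ``Codensity liftings of monads,'' in
\emph{Proc.\ CALCO}, 2015.

\bibitem{SKDH}
D.~Sprunger, S.~Katsumata, J.~Dubut, and I.~Hasuo, ``Fibrational
bisimulations and quantitative reasoning,'' in \emph{Proc.\ CMCS}, 2018.

\bibitem{KWRK}
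M.~Kori, K.~Watanabe, J.~Rot, and S.~Katsumata, ``Composing codensity
bisimulations,'' in \emph{Proc.\ LICS}, 2024. arXiv:2404.08308.

\bibitem{FSWKN}
J.~Forster, L.~Schr\"oder, P.~Wild, B.~K\"onig, and P.~Nora, ``Computing
distinguishing formulae for threshold-based behavioural distances,''
arXiv:2602.12084, 2026.

\bibitem{BKP}
P.~Baldan, B.~K\"onig, and T.~Padoan, ``Abstraction, up-to techniques and
games for systems of fixpoint equations,'' in \emph{Proc.\ CONCUR}, 2020.
arXiv:2003.08877.

\bibitem{KM}
B.~K\"onig and K.~Messing, ``Witnesses for fixpoint games on lattices,''
in \emph{Proc.\ ICALP}, 2026. arXiv:2603.11908.

\bibitem{DMPTW}
Y.~Ding, K.~Manoorkar, M.~Panettiere, A.~Tzimoulis, and R.~Wang, ``Game
semantics for lattice-based modal $\mu$-calculus,'' arXiv:2310.13944,
2023.

\bibitem{BGKM}
H.~Beohar, S.~Gurke, B.~K\"onig, and K.~Messing, ``Hennessy--Milner
theorems via Galois connections,'' in \emph{Proc.\ CSL}, 2023.

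\bibitem{BGKMFSW}
H.~Beohar, S.~Gurke, B.~K\"onig, K.~Messing, J.~Forster, L.~Schr\"oder,
and P.~Wild, ``Expressive quantale-valued logics for coalgebras: an
adjunction-based approach,'' in \emph{Proc.\ STACS}, 2024.

\bibitem{Tarski}
A.~Tarski, ``A lattice-theoretical fixpoint theorem and its
applications,'' \emph{Pacific Journal of Mathematics}, vol.~5, no.~2,
1955.

\bibitem{DGJP}
J.~Desharnais, V.~Gupta, R.~Jagadeesan, and P.~Panangaden, ``Metrics for
labelled Markov processes,'' \emph{Theoretical Computer Science},
vol.~318, no.~3, 2004.

\end{thebibliography}

\end{document}
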